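# Poisson involutions and the Liouville integrability of the symmetric space spin Ruijsenaars-Schneider models

Claude

*Autonomous unpublished manuscript*

**Abstract.** L.-C. Li obtained Poisson commuting functions from symmetric coboundary dynamical Poisson groupoids by Dirac reduction followed by Poisson reduction. He left open whether the resulting spin Ruijsenaars-Schneider models are Liouville integrable. We prove that they are, with algebraic integrals, for every complex reductive group, every involution and every symplectic leaf. For the real Hermitian model which arises from affine Toda solitons, the integrals can be taken to be the coefficients of one polynomial. For a general dynamical r-matrix on a linear algebraic group, we prove superintegrability on every leaf when a certain holonomy group is algebraic. Examples show that integrability can fail otherwise.

## 1. Introduction

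A classical dynamical r-matrix defines a Poisson groupoid [EV] and a Lie algebroid, and both have been used to construct many-body systems with spin [L1]. In [L2], L.-C. Li added a Poisson involution to these data. His main results (Theorems 3.17 and 3.20 there) say that the central functions Poisson commute after restriction to the stable locus and reduction at zero momentum.

In finite dimensions there are usually far too few central functions for Liouville integrability. The symmetric space spin Ruijsenaars-Schneider (RS) model of [L2] contains the equations of Braden and Hone [BH] for affine Toda solitons. There the scheme supplies $N$ integrals on leaves of dimension up to $N(N-1)+2$. Liouville integrability is posed as a question in Remark 5.7 of [L2].

Several related results are known. Li and Nie [LN] proved Liouville integrability of the complex spin Calogero-Moser systems on generic leaves. Reshetikhin [R1] proved that central functions are superintegrable for the standard Poisson-Lie structure, and [RS] treats a symmetric space analog. Complex spin RS systems are superintegrable on generic leaves [R2], [AR]; see [FF] for compact groups. Fehér [F] found a second Hamiltonian structure for the Braden-Hone equations. Finally, framed moduli spaces of local systems carry log-canonical coordinates [FG], [GS], which yield commuting functions when the monodromies are regular. The presence of an involution forces one to deal with conjugacy classes which are in general twisted and not regular.

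We prove three results.

* For the hyperbolic r-matrices, the central functions extend to a Liouville integrable system with algebraic integrals. This holds for every complex reductive group, every involution and every leaf (Theorem 4.1).
* For the real model of [L2], the coefficients of an explicit polynomial form a Liouville integrable system on every leaf (Theorem 5.1). This answers the question quoted above.
* For an arbitrary dynamical r-matrix on a real or complex linear algebraic group, the reduced systems are superintegrable on every leaf if the holonomy group of the r-matrix is algebraic (Theorem 3.2). Without a hypothesis of this kind, Theorem 3.20 of [L2] cannot be strengthened to integrability (Example 3.3).

Here is an outline of the method. We attach to the r-matrix a family of Lagrangian subalgebras of a double, as in [Lu], [LiX]. The first integrals are then conjugation invariants in the double, as in [R1]. In the hyperbolic case they are functions on a moduli space of local systems on a three-holed sphere, for a disconnected group. The link between RS systems and local systems goes back to [FR]. We separate the three conjugacy classes by the change of variables of Alekseev and Malkin [AMa].

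The main step is to show that *every* conjugacy class, twisted or not, has log-canonical coordinates on a finite cover. For regular classes the natural tool is the Grothendieck resolution [EL], [SS], [Sh]. In general its fibers have positive dimension, and we select in each fiber a point which lies in a small Schubert cell. The computations use the calculus of two-forms of Mellit [M].

The paper is organized as follows. Section 2 recalls the Poisson structures and describes the reduced leaves. Section 3 deals with general r-matrices. Section 4 proves Liouville integrability for complex reductive groups, and Section 5 treats the Hermitian model.

To close, we mention two limitations. The integrals in Theorem 4.1 are complex and may be finitely multivalued. Also, our groups are finite dimensional and the realization map is the identity, as in Section 5 of [L2].

## 2. Preliminaries

Let $G$ be the identity component of the group of real or complex points of a linear algebraic group. Let $H\subset G$ be a connected Lie subgroup, $\iota:\mathfrak h\to\mathfrak g$ the inclusion, and $U\subset\mathfrak h^*$ a connected invariant open set. The symbols $ad^*_X$ and $Ad^*_g$ denote transposes. A dynamical r-matrix is an analytic, skew-symmetric, $H$-equivariant map $R:U\to L(\mathfrak g^*,\mathfrak g)$ such that

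$$[RA,RB]+R(ad^*_{RA}B-ad^*_{RB}A)+dR(\iota^*A)B-dR(\iota^*B)A+\langle dR(\cdot)A,B\rangle=\chi(A,B),\tag{2.1}$$

where $\chi$ is constant and $G$-equivariant.

The *double* is the Lie algebra $\mathfrak d=\mathfrak g\oplus\mathfrak g^*$ in which $\mathfrak g$ is a subalgebra and

$$[X,A]=-ad^*_XA,\qquad [A,B]=-\chi(A,B).$$

The group $G$ acts on $\mathfrak d$, preserving both summands and the natural pairing. We write this action as $Ad$.

For $\epsilon=(A,Z)\in\mathfrak g^*\times\mathfrak h$ and $u\in U$, put

$$a_*(\epsilon)=\iota^*A-ad^*_Zu,\qquad j_u(\epsilon)=R(u)A-Z+A\in\mathfrak d .$$

The coboundary dynamical Lie algebroid $U\times\mathfrak g^*\times\mathfrak h$ has anchor $a_*$. By (2.9) of [L2], its bracket on constant sections is

$$[\epsilon,\epsilon']=\big(-ad^*_{RA-Z}A'+ad^*_{RA'-Z'}A,\ -[Z,Z']+\langle dR(\cdot)A,A'\rangle\big).$$

The map $j$ is a morphism from this algebroid to $\mathfrak d$:

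$$j([\epsilon,\epsilon'])=a_*(\epsilon)\,j(\epsilon')-a_*(\epsilon')\,j(\epsilon)+[j(\epsilon),j(\epsilon')].\tag{2.2}$$

Indeed, the $\mathfrak g^*$-components and the terms $[Z,Z']$ agree by inspection. The remaining terms free of $Z,Z'$ agree by (2.1). Those linear in $Z$ or $Z'$ agree by the infinitesimal equivariance $-dR(ad_Z^*u)=ad_Z\circ R+R\circ ad^*_Z$.

Let $M$ be either the Poisson groupoid $\Gamma=U\times G\times U$ or the Poisson manifold $A\Gamma=U\times\mathfrak h^*\times\mathfrak g$. On $\Gamma$, let $(Z_1,A,Z_2)$ denote the covector $\langle Z_1,du\rangle+\langle A,dg\,g^{-1}\rangle+\langle Z_2,dv\rangle$. Formula (2.7) of [L2] says that the bundle map $\pi^\sharp$ sends it to the vector

$$\dot u=a_*(\epsilon_1),\qquad \dot gg^{-1}=-j_u(\epsilon_1)+Ad_g\,j_v(\epsilon_2),\qquad \dot v=a_*(\epsilon_2),\tag{2.3}$$

where $\epsilon_1=(A,-Z_1)$ and $\epsilon_2=(Ad^*_gA,Z_2)$. On $A\Gamma$ we need only a special case of (2.11) of [L2]. At a point $(u,0,X)$ with $ad_X^*A=0$,

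$$\pi^\sharp(0,Z,A)=\big(a_*(\epsilon),\,0,\,[X,j_u(\epsilon)]\big).\tag{2.4}$$

The symplectic form on the leaves of $M$ is $\omega(\pi^\sharp\alpha,w)=\alpha(w)$.

The zero level $M_0$ of the momentum map of $H$ is $\{u=v\}\simeq U\times G$, or $U\times\{0\}\times\mathfrak g$. We write its points as $(u,x)$ and its tangent vectors as $(\dot u,\xi)$, where $\xi=\dot xx^{-1}$ or $\xi=\dot x$. We also put $\partial_x=Ad_x-1$ or $\partial_x=ad_x$ in the two cases.

Let $S$ be an involutive algebraic anti-automorphism of $G$. Assume that its differential $s$ preserves $\mathfrak h$, that $s^*$ preserves $U$, and that $sR(u)s^*=-R(s^*u)$. Then

$$\Sigma(u,g,v)=(s^*v,S(g),s^*u),\qquad\text{resp.}\qquad\Sigma(u,\lambda,X)=(s^*u,-s^*\lambda,sX),$$

is a Poisson involution [L2]. Put $\theta(g)=S(g)^{-1}$, and let $K\subset H$ be the connected subgroup with Lie algebra $\mathfrak h^\theta$. The reduced space of [L2] is $M_0^\Sigma/K$. It is usually singular, so we spell out what we use about its leaves.

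**Definition 2.1.** A *reduced leaf* is a symplectic manifold $\mathcal S$ together with a connected immersed analytic submanifold $\widetilde{\mathcal S}\subset M_0$ and a surjective submersion $\widetilde{\mathcal S}\to\mathcal S$, such that:

(i) the fibers lie in $K$-orbits, and the symplectic form pulls back to $\omega$;

(ii) for some compact or complex reductive subgroup $K_0\subset K$, the group $\Delta=K_0\times\{1,\Sigma\}$ fixes $\widetilde{\mathcal S}$ pointwise, and

$$T\widetilde{\mathcal S}=(\operatorname{im}\pi^\sharp\cap TM_0)^\Delta.\tag{2.5}$$

This is the usual description of the leaves in singular reduction [OR]. One takes for $\widetilde{\mathcal S}$ a component of the set of points of $M_0$ which lie in a given leaf of $M^\Sigma$ and have stabilizer $K_0$. For complex reductive $K$ one uses points with closed orbits. No genericity is assumed.

**Remark 2.2.** Systems without an involution are included. On $G\times G$, take the r-matrix $R(u_1)\oplus(-R(-u_2))$ and $S(g_1,g_2)=(g_2^{-1},g_1^{-1})$. The stable locus is a copy of $M$ with its bracket halved, and $K\simeq H$.

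## 3. Superintegrability of the reduced systems

Fix a finite dimensional representation $\varrho:\mathfrak d\to gl(E)$ with the following property.

**H1.** The restriction of $\varrho$ to $\mathfrak g$ comes from a rational representation of $G$, and $\ker\varrho\cap[\mathfrak g,\mathfrak d]=0$.

If $\chi=0$, a faithful representation of $G\ltimes\mathfrak g^*$ will do. If $G$ is reductive, so will the adjoint representation of $\mathfrak d$, because its kernel lies in the complement $\mathfrak d^{\mathfrak g}$ of $[\mathfrak g,\mathfrak d]$.

By (2.2), the vector fields

$$\dot u=a_*(\epsilon),\qquad\dot\varphi=-\varrho(j_u(\epsilon))\,\varphi\tag{3.1}$$

define an action of the algebroid on $U\times GL(E)$. Let $Q$ be an orbit. The anchor is surjective, so paths in $U$ lift to $Q$ by solving linear equations. Moreover, right multiplication permutes the orbits. Hence $Q$ is a principal bundle over $U$ with structure group $\Lambda=\{\lambda\mid Q\lambda=Q\}$. We call $\Lambda$ the *holonomy group* and make a second assumption.

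**H2.** The group $\Lambda$ has the same dimension as its Zariski closure.

For $(u,x)\in M_0$ and $(u,\varphi)\in Q$, define

$$\Phi=\varphi^{-1}\varrho(x)\varphi .$$

The $\Lambda$-conjugacy class of $\Phi$ depends only on $(u,x)$.

**Lemma 3.1.** *For $\epsilon=(A,Z)$ with $\partial_xA=0$, let $v_\epsilon=(a_*(\epsilon),\partial_xj_u(\epsilon))\in T_{(u,x)}M_0$.*

(a) *We have $v_\epsilon\in\operatorname{im}\pi^\sharp$, and $\omega(v_\epsilon,w)=\langle A,\xi\rangle$ for all $w=(\dot u,\xi)\in\operatorname{im}\pi^\sharp\cap TM_0$.*

(b) *A vector $(\dot u,\xi)$ is of the form $v_\epsilon$ if and only if it moves $x$ tangentially to its $G$-class and $\Phi$ tangentially to its $\Lambda$-class.*

*Proof.* (a) Apply (2.3) to the covector $(-Z,A,Z)$, or use (2.4).

(b) Lift $\dot u$ to $Q$ by (3.1). Then $\dot\Phi\Phi^{-1}$, or $\dot\Phi$ in the algebroid case, equals

$$\varphi^{-1}\varrho\big(\xi-\partial_xj_u(\epsilon)\big)\varphi .$$

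This vanishes for $v_\epsilon$, and $\partial_xj_u(\epsilon)\in\partial_x\mathfrak g$ when $\partial_xA=0$.

Conversely, suppose both tangency conditions hold. Changing the lift adds to $\dot\Phi$ an arbitrary tangent vector to the $\Lambda$-class, so we may assume $\dot\Phi=0$. Then $\xi-\partial_xj_u(\epsilon)$ lies in $\ker\varrho\cap[\mathfrak g,\mathfrak d]=0$. The $\mathfrak g^*$-component of this equation is $\partial_xA=0$. $\square$

The vectors $v_{(0,Z)}$ generate the action of $H$. So the $\Lambda$-class of $\Phi$ is constant on $H$-orbits.

**Theorem 3.2.** *Assume H1 and H2, and let $\mathcal S$ be a reduced leaf of dimension $2n$ in the groupoid or the algebroid case. On a dense open subset of $\mathcal S$ there are $2n-r$ independent functions $f_1,\dots,f_r,F_1,\dots,F_{2n-2r}$ such that*

(a) *the $f_i$ are rational class functions of $x$, and every central function is locally a function of them;*

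(b) *the $F_k$ are rational $\Lambda$-invariant functions of $\Phi$;*

(c) $\{f_i,f_l\}=\{f_i,F_k\}=0$.

*If $G$ is reductive, the $f_i$ can be taken to be polynomial central functions.*

*Proof.* Let $Y_1$ be the Zariski closure of the union of the $G$-classes of $x$, for $(u,x)\in\widetilde{\mathcal S}$. Let $Y_2$ be the Zariski closure of the corresponding values of $\Phi$. By Rosenlicht's theorem [Ro], finitely many invariant rational functions separate the general orbits of an algebraic group. Choose such families $f$ on $Y_1$ and $F$ on $Y_2$. By generic smoothness and H2, the kernels of $df$ and $dF$ are the tangent spaces of the $G$-classes and the $\Lambda$-classes, on invariant dense open sets.

Since $\widetilde{\mathcal S}$ is connected and analytic, the preimages of these sets are open and dense in it. There $f$ and $F$ descend to $\mathcal S$. Let $r$ be the generic rank of $f$.

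The annihilator of $\partial_x\mathfrak g$ is $\{A\mid\partial_xA=0\}$. Hence, on $T\widetilde{\mathcal S}$, the $df_i$ span the same space as the covectors $\langle A,\xi\rangle$ with $\partial_xA=0$. Averaging $A$ over $\Delta$ does not change such a covector on $T\widetilde{\mathcal S}$. After averaging, $v_{(A,0)}$ is fixed by $\Delta$, so it is tangent to $\widetilde{\mathcal S}$ by (2.5).

By Lemma 3.1(a), the Hamiltonian vectors of the $f_i$ on $\mathcal S$ are therefore projections of vectors $v_{(A,0)}$. By Lemma 3.1(b), they annihilate $f$ and $F$. This proves (c).

Conversely, a tangent vector of $\widetilde{\mathcal S}$ which annihilates $f$ and $F$ is some $v_\epsilon$. Its contraction with $\omega$ lies in the span of the $df_i$, so it projects into the span of their Hamiltonian vectors. Thus $(f,F)$ has rank exactly $2n-r$ on $\mathcal S$, and we can select independent subfamilies. The differential of any central function annihilates $\partial_x\mathfrak g$, which gives (a).

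If $G$ is reductive, each level set of the polynomial central functions contains finitely many classes. These functions can then serve as the family $f$. $\square$

**Example 3.3.** Assumption H2 says that the identity component of $\Lambda$ is algebraic and that $\Lambda$ has finitely many components. Neither condition can be dropped. In both examples $\chi=0$, and Remark 2.2 supplies an involution.

(a) Let $G=U(4)$, let $H$ be trivial, and let $R=(r_{ik})$ be a constant bivector on the diagonal subalgebra. Let $w$ be the cyclic permutation matrix. The torus $\{\operatorname{diag}(e^{\sqrt{-1}\,\vartheta_k})\,w\}$ is a Poisson submanifold, with

$$p_{ik}:=\{\vartheta_i,\vartheta_k\}=r_{i-1,k-1}-r_{ik}\qquad(\text{indices mod }4).$$

We can choose $R$ so that $p_{12}=1$, $p_{23}=-1$, $p_{34}=p_{41}=0$, $p_{13}=\sqrt2$ and $p_{24}=\sqrt3$. The Pfaffian is $-\sqrt6$, so the torus is a leaf. The flow of $\operatorname{Re}\det g$ has the direction

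$$(-1-\sqrt2,\ 2-\sqrt3,\ \sqrt2-1,\ \sqrt3).$$

The first three entries are rationally independent. So the trajectories are dense in almost every three-torus $\det g=\text{const}$, and every continuous first integral is a function of $\det g$. The system is neither superintegrable nor Liouville integrable, although $\Lambda$ is connected. The mechanism is that of Zehnder's example [Z].

(b) Let $G=\mathbb C^*\times GL(3,\mathbb C)$, let $H=\mathbb C^*$ have coordinate $z$ and generator $h$, and let $U=\mathbb C\setminus\{0,1\}$. Choose $B(u)=B_0/u+B_1/(u-1)$ in the upper left copy of $sl(2,\mathbb C)$ so that $dy/du=B(u)y$ has dense monodromy in $SL(2,\mathbb C)$. Since $B(u)$ preserves $E_{13}\wedge E_{23}$, the map

$$R(u)=E_{13}\wedge E_{23}\pm h\wedge B(u)$$

solves (2.1). The identity component of $\Lambda$ is the product of $H$ and a unipotent group, so it is algebraic.

The points $\big(u,z,\big(\begin{smallmatrix}2I&y\\0&1\end{smallmatrix}\big)\big)$ form a four-dimensional leaf. For the appropriate sign, the flow of $\log z$ is $\dot u=1$, $\dot y=B(u)y$. So every continuous first integral is a function of $z$.

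## 4. Symmetric space spin Ruijsenaars-Schneider models for complex reductive groups

### 4.1 The models and their symplectic forms

Let $G$ be a connected complex reductive group and $\theta$ any algebraic involution of $G$. Choose a pairing $(\cdot,\cdot)$ on $\mathfrak g$ which is invariant under $G$ and $\theta$, and rational and positive definite on cocharacters. Use it to identify $\mathfrak g^*$ with $\mathfrak g$.

Let $H$ be a $\theta$-stable connected reductive subgroup of maximal rank. The *hyperbolic r-matrix* [EV], [AMe] is

$$R(u)=\begin{cases}(ad_u)^{-1}-\frac12\coth\left(\frac12ad_u\right)&\text{on }\mathfrak h,\\[2pt] -\frac12\coth\left(\frac12ad_u\right)&\text{on }\mathfrak h^\perp.\end{cases}\tag{4.1}$$

Here $U\subset\mathfrak h$ is the complement of the poles, and $\chi(A,B)=-\frac14[A,B]$. The symmetry condition of Section 2 holds with $s=-\theta$, because $R$ is odd in $ad_u$.

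When $H$ is a maximal torus, (4.1) is the r-matrix (5.3) of [L2]. The choice $H=G$ gives a model for every symmetric space $G/G^\theta$.

By *algebraic functions* on a variety we mean rational functions on one finite branched cover of it.

**Theorem 4.1.** *Let $\mathcal S$ be any reduced leaf of the groupoid defined by (4.1), of dimension $2n$. Let $f_1,\dots,f_r$ be a maximal family of polynomial central functions which are independent on $\mathcal S$. Then $n-r$ algebraic functions of $(e^u,g)$ complete them to $n$ independent functions in involution on $\mathcal S$.*

We first compute the holonomy group. The map $X+A\mapsto(X+\frac12A,X-\frac12A)$ identifies $\mathfrak d$ with $\mathfrak g\oplus\mathfrak g$. The pairing becomes

$$\langle(X,Y),(X',Y')\rangle=(X,X')-(Y,Y').$$

We take for $\varrho$ a faithful representation of $G\times G$ and suppress it from the notation. Writing $j=(j_+,j_-)$, we find from (4.1) that

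$$e^{ad_u}j_+(\epsilon)-j_-(\epsilon)=\frac{e^{ad_u}-1}{ad_u}\,a_*(\epsilon).$$

The right side is the logarithmic derivative of $e^u$ in the direction $a_*(\epsilon)$. So the fields (3.1) are tangent to

$$Q=\{(u,d_1,d_2)\mid d_2d_1^{-1}=e^u\}.$$

Since $j_u$ is injective and $\dim Q=\dim\mathfrak g+\dim\mathfrak h$, the set $Q$ is an orbit. Hence $\Lambda$ is the diagonal of $G\times G$, and H1 and H2 hold. For the section $\varphi=(e^{-u/2},e^{u/2})$ we have

$$\Phi=(e^{u/2}ge^{-u/2},\ e^{-u/2}ge^{u/2}).\tag{4.2}$$

**Lemma 4.2.** *A tangent vector of $M_0$ lies in $\operatorname{im}\pi^\sharp$ if and only if, for a lift to $Q$, we have $\dot\Phi=-Y_1\Phi+\Phi Y_2$ with $Y_1,Y_2$ in the diagonal of $\mathfrak g\oplus\mathfrak g$. In that case (2.3) holds with $j(\epsilon_i)=Ad_\varphi Y_i-\kappa$, where $\kappa=\dot\varphi\varphi^{-1}$.*

*Proof.* By (2.3), the vector $(\dot u,\xi)$ lies in $\operatorname{im}\pi^\sharp$ if and only if $\xi=-j(\epsilon_1)+Ad_gj(\epsilon_2)$ for some $\epsilon_i=(A_i,Z_i')$ with $a_*(\epsilon_i)=\dot u$. The condition $A_2=Ad^*_gA_1$ is the $\mathfrak g^*$-component of this equation.

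By the description of $Q$, the elements $j(\epsilon)$ with $a_*(\epsilon)=\dot u$ are exactly the $Ad_\varphi Y-\kappa$ with $Y$ diagonal. It remains to compare with

$$\xi=Ad_\varphi(\dot\Phi\Phi^{-1})+(1-Ad_g)\kappa.\qquad\square\tag{4.3}$$

We now recall the notation of [M]. For maps $f,f'$ into a group whose Lie algebra has an invariant pairing, put

$$(f|f')=(f^{-1}df\wedge df'\,f'^{-1}),\qquad(f_1|\cdots|f_m)=\sum_{i<m}(f_1\cdots f_i|f_{i+1}).$$

Here $(\alpha\wedge\beta)(v,w)=(\alpha(v),\beta(w))-(\alpha(w),\beta(v))$. Direct expansion gives

$$(\cdots|f|f'|\cdots)=(\cdots|ff'|\cdots)+(f|f'),\qquad(f|f^{-1})=0,\qquad(f'^{-1}|f^{-1})=-(f|f').\tag{4.4}$$

If $x=kx_0k^{-1}$ with $x_0$ constant, put $\omega_x=(k|x_0|k^{-1})$. On the vectors $Px-xP$ and $\tilde Px-x\tilde P$ its value is $(Ad_xP,\tilde P)-(Ad_x\tilde P,P)$, so it depends only on the map $x$. By (4.4),

$$\omega_{kxk^{-1}}=\omega_x+(k|x|k^{-1}),\qquad\omega_{x^{-1}}=-\omega_x.\tag{4.5}$$

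Fix a reduced leaf, and let $G'$ be the centralizer of $K_0$ in $G$. This group is reductive and $\theta$-stable, and the pairing is nondegenerate on its Lie algebra $\mathfrak g'$. Put $\widehat G=G'\rtimes\{1,\theta\}$, and let $G_1$ be its identity component. On $\widetilde{\mathcal S}$ define

$$a=e^{u/2}ge^{-u/2}\in G',\qquad y=a\theta\in\widehat G.$$

Then $\Phi=(a,S(a))$.

**Proposition 4.3.** *On a component of a general level set of the central functions in $\widetilde{\mathcal S}$, the elements $a$ and $y$ lie generically in fixed $G_1$-classes, and*

$$\omega=\omega_a-\omega_y.\tag{4.6}$$

*Proof.* By the proof of Theorem 3.2, $g$ moves in its $G$-class along a general level set, and hence so does $a$. Averaging over $K_0$ shows that $a$ moves in its $G_1$-class.

Now average the equation of Lemma 4.2 over $\Delta$. We may then take $Y_1=Y\in\mathfrak g'$ and $Y_2=\theta Y$. This says that $\dot y=-Yy+yY$, so $y$ also moves in its $G_1$-class.

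Let $v,w$ be tangent to the level set, and mark the data of $w$ with a tilde. Put $\bar Y_i=Ad_\varphi Y_i$ and

$$\alpha=Ad_\varphi(\dot\Phi\Phi^{-1})=-\bar Y_1+Ad_g\bar Y_2 .$$

Skew-symmetry of $R$ gives, for any $\epsilon=(A,Z)$ and $\tilde\epsilon=(\tilde A,\tilde Z)$,

$$\langle j(\epsilon),j(\tilde\epsilon)\rangle=-\langle Z,a_*(\tilde\epsilon)\rangle-\langle\tilde Z,a_*(\epsilon)\rangle .$$

Write $v=\pi^\sharp(Z_1,A,Z_2)$ as in Lemma 4.2. Apply the last identity to $\epsilon=\epsilon_1-\epsilon_2$ and $j(\tilde\epsilon)=-\tilde\kappa$, and use (4.3) for $w$. We obtain

$$\begin{aligned}\omega(v,w)&=-\langle\bar Y_1-\bar Y_2,\tilde\kappa\rangle+\langle\bar Y_1-\kappa,\ \tilde\alpha+(1-Ad_g)\tilde\kappa\rangle\\&=\langle\bar Y_1,\tilde\alpha\rangle-\langle\kappa,\tilde\alpha\rangle+\langle\kappa+\alpha,Ad_g\tilde\kappa\rangle-\langle\kappa,\tilde\kappa\rangle .\end{aligned}$$

Antisymmetrization yields

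$$2\omega=\langle Y_1\wedge d\Phi\,\Phi^{-1}\rangle-(\varphi|\Phi|\varphi^{-1}).$$

The element $\varphi\Phi\varphi^{-1}=(g,g)$ moves by conjugation in the diagonal, which is isotropic. Hence (4.5) gives

$$-(\varphi|\Phi|\varphi^{-1})=\omega_\Phi=\omega_a-\omega_{S(a)}=2\omega_a .$$

The two components of $\dot\Phi\Phi^{-1}$ are $(Ad_y-1)Y$ and $(Ad_y^{-1}-1)Y$. Therefore $\langle Y_1\wedge d\Phi\,\Phi^{-1}\rangle=-2\omega_y$. $\square$

### 4.2 Log-canonical coordinates on arbitrary conjugacy classes

Let $B_\pm=TN_\pm$ be opposite Borel subgroups of $G_1$. Let $\widehat T$ be their common normalizer in $\widehat G$. Put $\widehat B_\pm=\widehat TN_\pm$, with projections $\tau:\widehat B_\pm\to\widehat T$. If $f$ and $f'$ both take values in $\widehat B_+$, or both in $\widehat B_-$, then

$$(f|f')=(\tau f|\tau f').\tag{4.7}$$

Given functions $z_i$, we call a two-form *log-canonical* if it is a rational linear combination of the forms $d\log z_i\wedge d\log z_k$. We call a $\widehat T$-valued function *monomial* if it is a constant times a product of cocharacters evaluated at the $z_i$. If $f$ and $f'$ are monomial, then $(f|f')$ is log-canonical.

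Let $C$ be a $G_1$-class in the component $\delta G_1$, where $\delta\in\widehat T$. The $T$-classes in $\delta T$ are cosets of a subtorus, of dimension $t_C=\dim T-\dim T^\delta$. Let $\mathcal B$ be the variety of Borel subgroups of $G_1$, and $\mathcal B_x$ the subvariety of those normalized by $x\in C$. By results of Steinberg, $\mathcal B_x$ is nonempty [St1], and

$$\dim C=2(\dim\mathcal B-\dim\mathcal B_x)+t_C.\tag{4.8}$$

To see (4.8), let $x=x_sx_u$ be the Jordan decomposition. The variety $\mathcal B_{x_s}$ is a finite union of flag varieties of the connected centralizer of $x_s$, which is reductive of rank $\dim T^\delta$. In that group, the centralizer of $x_u$ has dimension equal to the rank plus twice the dimension of the Springer fiber [St2].

**Lemma 4.4.** *Let $\gamma$ be a map from an irreducible variety to $C\cap\widehat B_-$. Then $\tau\gamma$ takes values in one $T$-class, and $\omega_\gamma=\omega_{\tau\gamma}$.*

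*Proof.* Fix $\gamma_0\in C\cap\widehat B_-$. On a finite cover of a dense open set, the Bruhat decomposition gives

$$\gamma=\beta\gamma_2\beta^{-1},\qquad\gamma_2=\dot w\gamma_1\dot w^{-1},\qquad\gamma_1=\nu\gamma_0\nu^{-1},$$

with $\beta\in B_-$, $\nu\in N_-$, and $\dot w$ a constant element of the normalizer of $T$. By (4.5) and (4.7), $\omega_{\gamma_2}=\omega_{\gamma_1}=0$.

The element $\gamma_2$ normalizes both $B_-$ and $\dot wB_-\dot w^{-1}$. The maximal tori of their intersection are conjugate. So $\gamma_2$ is the product of an element normalizing $T$ and an element of $N_-\cap\dot wN_-\dot w^{-1}$. It follows that $\tau\gamma_2=\dot w(\tau\gamma_0)\dot w^{-1}$ is constant. Finally,

$$\omega_\gamma=(\beta|\gamma_2|\beta^{-1})=(\tau\beta|\tau\gamma_2|\tau\beta^{-1})=\omega_{\tau\gamma}.\qquad\square$$

Let $x_i:\mathbb C\to N_+$ be the simple root subgroups.

**Lemma 4.5.** *Let $w=s_{i_1}\cdots s_{i_\ell}$ be a reduced word and $k=x_{i_1}(z_1)\cdots x_{i_\ell}(z_\ell)$. Then $k=\nu\dot w\beta$, where $\nu\in N_-$, $\beta\in B_-$, $\tau\beta$ is monomial, and $\psi(k):=(\nu|\dot w|\beta)$ is log-canonical.*

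*Proof.* For $\ell=1$ the factorization is an identity in $SL(2)$, and a two-form in one variable vanishes.

For the inductive step, split the word, so that $k=k_1k_2$ with $k_i=\nu_i\dot w_i\beta_i$. Write $\beta_1\nu_2=\nu_3\beta_3$, where $\nu_3\in N_-\cap\dot w_2N_+\dot w_2^{-1}$ and $\beta_3\in B_-\cap\dot w_2B_-\dot w_2^{-1}$. Since the lengths add, $\nu_4=\dot w_1\nu_3\dot w_1^{-1}$ lies in $N_-$. Put $\beta_4=\dot w_2^{-1}\beta_3\dot w_2$. Then

$$k=(\nu_1\nu_4)\,\dot w\,(\beta_4\beta_2),$$

and $\tau\beta_4=\dot w_2^{-1}(\tau\beta_1)\dot w_2$ is monomial. Group $(\nu_1|\dot w_1|\beta_1|\nu_2|\dot w_2|\beta_2)$ in two ways, using (4.4) and (4.7). This gives

$$\psi(k_1)+\psi(k_2)=\psi(k)+(\tau\beta_4|\tau\beta_2).\qquad\square$$

The class $C$ meets $\widehat B_+$. So a general $x\in C$ factors uniquely as $x=b\nu$ with $b\in\widehat B_+$ and $\nu\in N_-$. Put

$$\sigma_C=\omega_x-(b|\nu).$$

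**Proposition 4.6.** *There are at most $\dim C$ algebraic functions on $C$ in terms of which $\sigma_C$ is log-canonical and $\tau b$ is monomial.*

*Proof.* The Schubert classes span the cohomology of $\mathcal B$. So $\mathcal B_x$ meets a $B_-$-orbit of dimension

$$\ell\le\dim\mathcal B-\dim\mathcal B_x.\tag{4.9}$$

Hence there is such an orbit $\mathcal O=B_-wB_-/B_-$ for which the variety $\{(x,F)\mid x\in C,\ F\in\mathcal B_x\cap\mathcal O\}$ has an irreducible component $\mathcal C$ dominating $C$. This component is stable under $B_-$. For general $(x,F)\in\mathcal C$, put

$$F'=\nu F=b^{-1}F\in\mathcal O .$$

We claim that each of $F$ and $F'$ is a general point of $\mathcal O$. For $F$ this follows from $B_-$-stability. Next, act on $(x,F)$ by $h\in N_-$, and write $hb=b_1h_1$ with $b_1\in\widehat B_+$ and $h_1\in N_-$. Then $F'$ is replaced by $h_1F'$. The map $h\mapsto h_1$ is birational, since it describes the action of $b$ on $\widehat B_+\backslash\widehat G$. This proves the claim.

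The elements $k$ of Lemma 4.5 parametrize a dense subset of $\mathcal O$. So we can write $F=kB_-$ and $F'=k'B_-$, with parameters $z_1,\dots,z_\ell$ and $z_1',\dots,z'_\ell$. We restrict these to a general subvariety of $\mathcal C$ which is generically finite over $C$. They then become algebraic functions on $C$.

The element $k^{-1}bk'$ lies in $\widehat B_+\cap\widehat B_-$, so it equals $t:=\tau b$. Also $\beta:=k'^{-1}\nu k$ lies in $B_-$. Thus

$$b=ktk'^{-1},\qquad\nu=k'\beta k^{-1},\qquad x=k\gamma k^{-1}\quad\text{with }\gamma=t\beta\in\widehat B_- .$$

Group $(k|t|k'^{-1}|k'|\beta|k^{-1})$ in two ways. Since $(k|t|k'^{-1})=0$ by (4.7), we get

$$(b|\nu)+(k'|\beta|k^{-1})=(k|\gamma|k^{-1})+(t|\beta).$$

Together with (4.5) and Lemma 4.4, this gives

$$\sigma_C=\omega_{\tau\gamma}-(t|\tau\beta)+(k'|\beta|k^{-1}).\tag{4.10}$$

Write $k=\nu_1\dot w\beta_1$ and $k'=\nu_1'\dot w\beta_1'$ as in Lemma 4.5. The element

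$$\beta_1'\beta\beta_1^{-1}=\dot w^{-1}(\nu_1'^{-1}\nu\nu_1)\dot w$$

lies in $B_-$ and is unipotent. Hence $\tau\beta=(\tau\beta_1')^{-1}\tau\beta_1$ is monomial. Grouping $(\nu_1'|\dot w|\beta_1'|\beta|\beta_1^{-1}|\dot w^{-1}|\nu_1^{-1})$ in two ways, we find

$$(k'|\beta|k^{-1})+\psi(k')-\psi(k)=(\tau\beta_1'|\tau\beta|\tau\beta_1^{-1}).$$

So the last term of (4.10) is log-canonical.

Finally, adjoin $t_C$ toric coordinates on the $T$-class of $\tau\gamma$. Then $\tau\gamma$ and $t=(\tau\gamma)(\tau\beta)^{-1}$ are monomial. The form $\omega_{\tau\gamma}$ is log-canonical, since $\delta$ preserves the lattice of cocharacters. We have used $2\ell+t_C$ functions, which is at most $\dim C$ by (4.8) and (4.9). $\square$

### 4.3 Construction of the commuting integrals

Let $C_1,\dots,C_m$ be $G_1$-classes in $\widehat G$. On $X=C_1\times\cdots\times C_m$ put

$$\mu=x_1\cdots x_m,\qquad\Omega=\sum_i\omega_{x_i}+(x_1|\cdots|x_m).$$

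Up to normalization, this is the fusion product of the classes, a quasi-Hamiltonian space ([AMM]; see [BY] for twisted classes). We need the following consequence. At a point where $\mu=1$, the form $\Omega$ is nondegenerate, and the $\Omega$-orthogonal of $\ker d\mu$ is the tangent space to the $G_1$-orbit.

**Proposition 4.7.** *Let $\mathcal Z\subset\mu^{-1}(1)$ be an irreducible $G_1$-invariant subvariety with $T\mathcal Z=\ker d\mu$ at general points. Let $2n'$ be the generic rank of $\Omega$ on $\mathcal Z$. Then there are $n'$ algebraic functions on $\mathcal Z$ on whose general level sets $\Omega$ vanishes. They are pulled back from the rational quotient $\mathcal Z/G_1$.*

*Proof. Step 1: separation of the classes.* Every element of $\widehat G$ is conjugate into $\widehat B_+$. So at a general point of $\mathcal Z$, and near it in $X$, we can write

$$y_i:=x_1\cdots x_i=p_iq_i^{-1},\qquad p_i\in\widehat B_+,\quad q_i\in N_-,\quad p_0=q_0=1 .$$

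Put $x_i'=q_{i-1}^{-1}x_iq_{i-1}\in C_i$. Then $x_i'=b_i\nu_i$ with $b_i=p_{i-1}^{-1}p_i$ and $\nu_i=q_i^{-1}q_{i-1}$. By (4.4), (4.5) and (4.7),

$$\begin{aligned}\omega_{x_i}+(y_{i-1}|x_i)+(p_{i-1}|q_{i-1}^{-1})&=\omega_{x_i'}+(p_{i-1}|x_i'|q_{i-1}^{-1})\\&=\sigma_{C_i}(x_i')+(p_{i-1}|b_i)+(p_i|q_i^{-1}).\end{aligned}$$

Summing over $i$, we obtain

$$\sigma:=\Omega-(p_m|q_m^{-1})=\sum_i\sigma_{C_i}(x_i')+(\tau b_1|\cdots|\tau b_m).\tag{4.11}$$

Each map $x_i':\mathcal Z\to C_i$ is dominant. Indeed, conjugate a given point by $h\in G_1$ and write $hy_{i-1}h^{-1}=pq^{-1}$. Then $x_i'$ becomes $h'x_ih'^{-1}$ with $h'=q^{-1}h$. The map $h\mapsto h'$ is birational, because $q$ is recovered from $h'y_{i-1}h'^{-1}=q^{-1}p$.

Proposition 4.6 therefore applies near a general point of $\mathcal Z$. On an étale neighborhood of that point in $X$, the form $\sigma$ is log-canonical in at most $\dim X$ invertible functions.

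*Step 2: a Lagrangian foliation of $X$.* The form $(p_m|q_m^{-1})$ is a pullback by $\mu$. So $\sigma$ and $\Omega$ have the same contraction with any vector of $T\mathcal Z=\ker d\mu$. Hence the $\sigma$-orthogonal of $T\mathcal Z$ is the tangent space to the orbit, which lies in $T\mathcal Z$. In particular $\ker\sigma\subset T\mathcal Z$, and so $\ker\sigma\subset\ker\Omega=0$.

Thus $\sigma$ is symplectic near our point, $\mathcal Z$ is coisotropic, and the functions of Step 1 are local coordinates. The matrix of $\sigma$ in their logarithms is rational. So we can choose $\frac12\dim X$ independent monomials in involution. They define a submersion $I$ with Lagrangian fibers.

*Step 3: reduction.* Let $\pi:\mathcal Z\dashrightarrow X'$ be the rational quotient by $G_1$. The form $\Omega$ descends to a symplectic form on a dense open subset of $X'$, so $\dim X'=2n'$.

At a general point of $\mathcal Z$, the restriction $I|_{\mathcal Z}$ has constant rank. The tangent space of its fiber is then $\ker dI\cap T\mathcal Z$. By linear symplectic reduction, $d\pi$ maps this space onto a Lagrangian subspace of $TX'$. We can therefore choose a smooth $n'$-dimensional subvariety $W$ of the image of $I|_{\mathcal Z}$ whose preimage in $\mathcal Z$ maps submersively to $X'$ at our point.

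In this preimage, choose a subvariety $X''$ which is étale over $X'$. The fibers of $I:X''\to W$ are isotropic, since they lie in fibers of $I$. Hence $n'$ coordinates on $W$ give algebraic functions on $X'$ with isotropic level sets. $\square$

*Proof of Theorem 4.1.* Put $V=e^u$. The exponential map is a local isomorphism on $U$. By Lemma 4.2 and (4.2), a vector of $TM_0$ lies in $\operatorname{im}\pi^\sharp$ exactly when it moves $VgV^{-1}g^{-1}$ tangentially to its class. So, by (2.5), $\widetilde{\mathcal S}$ maps locally isomorphically into the algebraic variety of $\Delta$-fixed pairs $(V,g)\in H\times G$ whose commutator lies in a fixed class. Algebraic functions refer to the component of this variety which contains the image.

Consider a component of a general level set of $f_1,\dots,f_r$. Let $\mathcal Z$ be the closure, in the product of the three classes, of the set of $G_1$-conjugates of the triples

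$$(a,\ \theta,\ y^{-1}).$$

Such a triple is conjugate to $(g,V^{-1}\theta,(gV^{-1}\theta)^{-1})$, which is algebraic in $(V,g)$. On the triples $(a,\theta,y^{-1})$ we have $\Omega=\omega_a-\omega_y$, and this equals $\omega$ by Proposition 4.3.

We check that $T\mathcal Z=\ker d\mu$ at general points. After subtracting an infinitesimal conjugation, a vector of $\ker d\mu$ fixes the middle entry $\theta$. It then satisfies

$$\dot a=Pa-aP=-Ya+a\,\theta Y\qquad\text{for some }P,Y\in\mathfrak g' .$$

Put $d=e^{-u/2}$, so that $g=dad^{-1}$ and $V=\theta(d)d^{-1}$. Vary $d$ by $\dot d=\eta d-dP$, where $\eta\in\mathfrak g'$ and $\theta\eta=\eta$. Then

$$\dot g=\eta g-g\eta,\qquad\dot V=\eta V-V\eta+\dot V_0,$$

where $\dot V_0$ is $\Delta$-fixed and does not depend on $\eta$.

Since $Ad_V-1$ is invertible on $\mathfrak h^\perp$, a unique $\eta\in\mathfrak h^\perp$ makes $\eta V-V\eta+\dot V_0$ tangent to $H$. By uniqueness, this $\eta$ is fixed by $K_0$ and by $\theta$, as required. We obtain a $\Delta$-fixed vector $(\dot u,\dot g)$, lifted to $Q$ by varying $\varphi=(d,\theta(d))$.

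Along this lift $\dot\Phi=-Y\Phi+\Phi\,\theta Y$. By Lemma 4.2 and (2.5), the vector is tangent to $\widetilde{\mathcal S}$. It annihilates the central functions, so it is tangent to the level set. Conjugating $(g,V^{-1}\theta,(gV^{-1}\theta)^{-1})$ by $d^{-1}$ returns the given vector, which is therefore tangent to $\mathcal Z$.

The $f_i$ are independent and commute, so $\omega$ has rank $2n-2r$ on the level set. The level set dominates $\mathcal Z/G_1$, and hence $n'=n-r$.

Now apply Proposition 4.7 to the generic level set, over the algebraic closure of $\mathbb C(f_1,\dots,f_r)$. This field is abstractly isomorphic to $\mathbb C$, so the proposition is valid over it. We get $n-r$ algebraic functions of $(V,g)$ such that $\omega$ vanishes on the general common level sets of these functions and the $f_i$.

The form $\omega$ has rank $2n$ on $\widetilde{\mathcal S}$, and these level sets have codimension at most $n$. So they are maximal isotropic, of codimension exactly $n$, and their tangent spaces contain $\ker\omega$. Thus the branches of the $n$ functions descend to $\mathcal S$, where they are independent and in involution. $\square$

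**Remark 4.8.** By Remark 2.2, Theorem 4.1 also covers every leaf of the spin RS models without involution.

## 5. The Hermitian model and the Braden-Hone equations

We turn to the real model of Section 5 of [L2]. Here $G=GL(N,\mathbb C)$ is regarded as a real group, $H$ is the diagonal torus, $R$ is given by (4.1), and $S(g)=g^*$. The zero level consists of pairs $(q,g)$, where $q$ is real diagonal with distinct entries and $g$ is Hermitian and invertible. The group $K$ is the unitary diagonal torus. Up to a rescaling of time, the Hamiltonian $\operatorname{tr}g$ generates the Braden-Hone equations

$$\dot q=\Pi_{\mathfrak h}g,\qquad\dot g=[g,R(q)g],$$

where $\Pi_{\mathfrak h}$ takes the diagonal part.

**Theorem 5.1.** *Let $a=e^{q/2}ge^{-q/2}$. The coefficients of the real polynomial*

$$\det(w+za+\bar za^*),\qquad w\in\mathbb R,\ z\in\mathbb C,$$

*Poisson commute. On every reduced leaf of dimension $2n$, exactly $n$ of them are independent on a dense open set. The functions $\operatorname{tr}g^k$ are polynomials in these coefficients.*

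We need a dimension estimate. Its proof combines the isotropy of orbital varieties with a residue argument, in the spirit of [G] and [KP].

**Lemma 5.2.** *Let $C$ be a conjugacy class of complex matrices, and let $m$ be a matrix with distinct eigenvalues. Let $\mathcal Y\subset C$ be an irreducible subvariety on which the characteristic polynomial of $c+wm$ does not depend on $c$, for every $w$. Then $\dim\mathcal Y\le\frac12\dim C$.*

*Proof.* We may assume that $\mathcal Y$ is smooth. Let $\mathcal X$ be a smooth projective curve on which $w$ and the eigenvalues of $c+wm$ are rational functions. Over the function field of $\mathcal Y\times\mathcal X$, write $c+wm=k\beta k^{-1}$ with $\beta$ upper triangular. Put

$$\eta=d\operatorname{tr}(\beta k^{-1}dk),$$

where $d$ acts along $\mathcal Y$. The diagonal of $\beta$ is constant along $\mathcal Y$, so $\eta$ depends only on the flag defined by $k$.

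A rational map to a flag variety is regular in codimension one. Hence $\eta$ has no poles where $w$ is finite. Near $w=\infty$, we can take $\beta$ diagonal and $k$ equal to a constant plus $O(1/w)$, so that $\eta=O(1/w)$. Since $\mathcal X$ is projective, $\eta=0$.

Now restrict to a point of $\mathcal X$ over $w=0$. Up to a common sign, the Kirillov form of $C$ on $\mathcal Y$ is the sum of $\eta$ and the pullback of the Kirillov form by $\beta$. The upper triangular elements of $C$ with a given diagonal form a Lagrangian subvariety [CG, Theorem 3.3.7]. So the second term vanishes as well, and $\mathcal Y$ is isotropic. $\square$

*Proof of Theorem 5.1.* The involution $\Sigma$ is antiholomorphic, so $\Gamma^\Sigma$ is a real form of the holomorphic groupoid. By (3.4) of [L2], the bracket of two restricted holomorphic functions is a constant multiple of the restricted holomorphic bracket. We may therefore work with complex $(q,g)$, put $b=e^{-q/2}ge^{q/2}$, and consider

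$$\mathcal P=\det(w+z_1a+z_2b).$$

Setting $z_2=0$ gives the last assertion of the theorem.

*Commutativity.* Let $f$ be a conjugation invariant function of $(a,b)$. Put $X_1=a\,\partial_af$ and $X_1'=\partial_af\,a$, and define $X_2,X_2'$ in the same way with $b$. Invariance allows us to set

$$Y=X_1-X_1'=X_2'-X_2,\qquad W=X_1+X_2=X_1'+X_2' .$$

Let $x=ad_q$. The gradient of $f$ in $q$ is $\Pi_{\mathfrak h}Y$. Its gradients in $g$ are

$$Df=e^{-x/2}X_1+e^{x/2}X_2,\qquad D'f=e^{-x/2}X_1'+e^{x/2}X_2' .$$

Hence $R(Df-D'f)=\cosh(x/2)Y-\Pi_{\mathfrak h}Y$. For a second such function $\tilde f$, formula (2.3) gives

$$\begin{aligned}\{f,\tilde f\}&=-(\Pi_{\mathfrak h}Y,D\tilde f)-\tfrac12\big(R(Df-D'f),\,D\tilde f+D'\tilde f\big)-(f\leftrightarrow\tilde f)\\&=-\tfrac14\big(Y,\ 2\tilde W+e^{-x}(\tilde X_1+\tilde X_1')+e^{x}(\tilde X_2+\tilde X_2')\big)-(f\leftrightarrow\tilde f).\end{aligned}$$

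The terms with exponentials cancel in pairs. Indeed, put $E=e^{-x}\tilde X_1$ and $E'=e^{-x}\tilde X_1'=b^{-1}Eb$. Then both $(Y,E+E')$ and $(\tilde Y,e^x(X_2+X_2'))$ equal $(X_2',E)-(X_2,E')$. Therefore

$$\{f,\tilde f\}=\tfrac12\big((\tilde Y,W)-(Y,\tilde W)\big).\tag{5.1}$$

Take $f=\frac1k\operatorname{tr}L^k$ and $\tilde f=\frac1l\operatorname{tr}\tilde L^l$, with $L=z_1a+z_2b$ and $\tilde L=\tilde z_1a+\tilde z_2b$. Then

$$(Y,\tilde W)=z_1\operatorname{tr}\big([a,L^{k-1}]\,\tilde L^l\big).$$

For general parameters, $a$ is a linear combination of $L$ and $\tilde L$, so this trace vanishes. By (5.1), the coefficients of $\mathcal P$ commute.

*Independence.* On a reduced leaf, $K_0$ consists of the unitary matrices which are scalar on each indecomposable diagonal block of $g$. Let $p$ be the number of blocks, and $G'$ the corresponding product of general linear groups. Put $V=e^q$.

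The centralizer of $(V,g)$ in $G'$ is the center. So the commutator map to $[G',G']$ is a submersion at $(V,g)$. Let $C$ be the $G'$-class of $c=VgV^{-1}g^{-1}$. The variety of pairs in $G'\times G'$ with commutator in $C$ is then smooth at $(V,g)$. Let $\mathcal V$ be its component through this point, so that

$$\dim\mathcal V=\dim G'+p+\dim C .$$

By Lemma 4.2 and (2.5), $\widetilde{\mathcal S}$ is locally a real form of the slice of $\mathcal V$ on which $V$ is diagonal. This slice has dimension $N+p+\dim C$. Dividing by $K/K_0$, of dimension $N-p$, we obtain

$$2n=\dim C+2p .$$

The variety $\mathcal V$ contains $(V,gt)$ for every invertible diagonal $t$. Every invertible matrix has such a multiple with distinct eigenvalues [CHLS]. So $g$ has distinct eigenvalues at a general point of $\mathcal V$. On $\mathcal V$ we have

$$\mathcal P=\det g\cdot\det(z_1c+wg^{-1}+z_2).$$

By unique factorization, the polynomials of the individual blocks are constant on each irreducible component of a level set of $\mathcal P$. We bound the dimension of a general such component in three steps.

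* The matrix $g$ lies in one class, of dimension $\dim G'-N$.
* For fixed $g$, the matrix $c$ lies in a set of dimension at most $\frac12\dim C$, by Lemma 5.2 applied to each block.
* For fixed $g$ and $c$, the matrix $V$ lies in a coset of the centralizer of $g$, of dimension $N$.

So the generic rank of the coefficient map on $\mathcal V$ is at least $p+\frac12\dim C=n$. This map is $G'$-invariant, so it has the same generic rank on the slice, and hence on its real form $\widetilde{\mathcal S}$. By commutativity, the rank is exactly $n$. $\square$

**Remark 5.3.** Several questions remain open. We have not shown that the integrals of Theorem 4.1 can be chosen single-valued, or real on a given real form. The Borel subgroups selected in Proposition 4.6 are in general neither unique nor real. We also do not know whether Theorem 4.1 extends to all r-matrices satisfying H1 and H2. Finally, the two questions on soliton parameters and other affine Lie algebras in Remark 5.7 of [L2] are not addressed here.
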